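\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\risk}{\mathrm{risk}}
\newcommand{\cA}{\mathcal{A}}
\title{The Last Success Problem with Samples:\\ Optimal Loss and a Phase Transition in the Sum of the Odds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the last success problem, one observes independent Bernoulli trials and tries to stop on the last success. If the distributions are known and the sum of the odds is at least $R$, the optimal guarantee $\OPT(R)$ is $Re^{-R}$ for $R\le1$ and $1/e$ for $R\ge1$. Yoshinaga and Kawase showed that $m$ samples per distribution suffice to guarantee $\OPT(R)-O(m^{-1/4})$. We prove that the optimal additive loss in this theorem is exactly $1/e-(m/(m+1))^{m+1}$ for every $m\ge1$. We then determine the loss as a function of $R$. The optimal guarantee equals $(m/(m+1))^{m+1}$ for all $R\ge 1-1/(10\sqrt m)$. For $R=1-t/\sqrt m$, its first-order behavior is given by a constrained Gaussian estimation problem. For smaller $R$, the loss is exponentially small, and we find the exact exponent. Consequently, the number of samples needed to guarantee $\OPT(R)-\epsilon$ is asymptotic to $1/(2e\epsilon)$ if $R\ge1$, and to an explicit multiple of $\log(1/\epsilon)$ if $R<1$.
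\end{abstract}

\section{Introduction}
Suppose that you drive along a highway at night and want to refuel at the last open gas station before your exit. You learn whether a station is open only when you reach it, and you cannot turn around. You have made the trip $m$ times before and remember which stations were open. How much worse off are you than a driver who knows the probability that each station is open?

This is the \emph{last success problem}~\cite{HK92} with samples. Independent Bernoulli trials with success probabilities $p_1,\dots,p_n$ are revealed in order, and we \emph{win} if we stop on the last success. Bruss~\cite{B00,B03} solved the problem for known probabilities. Among instances whose \emph{sum of the odds} $\sum_i p_i/(1-p_i)$ is at least $R$, the optimal worst-case winning probability is
\[
\OPT(R)=\varphi(\min\{R,1\}),\qquad\text{where }\varphi(x)=xe^{-x}.
\]
Let $V(m,R)$ be the corresponding value when the probabilities are unknown and $m$ samples of each trial are given. We call $\Delta(m,R)=\OPT(R)-V(m,R)$ the \emph{loss}. For general $m$, the best bounds we know of are the following.

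\begin{thm}[Yoshinaga and Kawase~\cite{YK24}]\label{thm:YK}
For every $R$, we have $\Delta(m,R)=O(m^{-1/4})$. For $R\ge1$, we have $\Delta(m,R)\ge(1-1/e)e^{-2(m+1)}$.
\end{thm}

For $m=1$, they also gave a deterministic policy that guarantees $1/4$ when $R\ge(\sqrt3-1)/2$, which matches an upper bound of Nuti and Vondr\'ak~\cite{NV23}.

\paragraph*{Our Contributions}
Put $v_m=(m/(m+1))^{m+1}$. We first give the sharp form of Theorem~\ref{thm:YK}. A single policy guarantees $\OPT(R)-(1/e-v_m)$ for all $R$ simultaneously, and it guarantees $v_m$ for all $R$ above an explicit number $\rho_m\le1-1/(10\sqrt m)$ (Theorem~\ref{thm:pooled}). No policy guarantees more than $v_m$ (Theorem~\ref{thm:upper}). Hence, for every $m\ge1$,
\[
\max_R\Delta(m,R)=\frac1e-v_m\sim\frac1{2em},\qquad V(m,R)=v_m\quad(R\ge\rho_m).
\]

These results suggest the formula $V(m,R)=\min\{\OPT(R),v_m\}$. We show that it fails whenever $\OPT(R)\le v_m$ (Proposition~\ref{prop:strict}), and we determine the true behavior below $\rho_m$. If $\sqrt m(1-R)\to t\ge0$, then
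\[
V(m,R)=\frac1e-\frac{\Psi(t)+o(1)}{2em},
\]
where $\Psi(t)$ is the minimax risk of estimating a normal mean $\theta\ge-t$ by a nonnegative estimator (Theorem~\ref{thm:window}). If $R<1$ and $m(1-R)^2\to\infty$, then
\[
\Delta(m,R)=\frac1m\exp\bigl(-(1+o(1))\,m(\bar R-R)(\bar R-1)\bigr),
\]
where $\bar R>1$ solves $\varphi(\bar R)=\varphi(R)$ (Theorem~\ref{thm:sub}). Every sequence $(m,R)$ with $m\to\infty$ has a subsequence in one of these three regimes. In particular, we obtain the sample complexity for every $R$ up to a factor $1+o(1)$ (Corollary~\ref{cor:samples}).

We do not determine $V(m,R)$ exactly for fixed $m$ and $R<\rho_m$. Our policies break ties at random, unlike those of~\cite{YK24}, and for $m=1$ our threshold $\rho_1\approx0.376$ is slightly larger than theirs.

\subsection{Related work}
Sample access in optimal stopping has been studied intensively since the work of Azar et al.~\cite{AKW14}. For the prophet inequality, one sample per distribution already gives the optimal ratio~\cite{RWW20}. We use the random tie-breaking of that paper.

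Correa et al.~\cite{CCFOT21} studied an adversarial order secretary problem in which each element is independently revealed in advance with probability $p$. They proved that using the $k$th largest sample as a threshold, with $k=\lfloor1/(1-p)\rfloor$, is optimal and guarantees $kp^k(1-p)$. For $p=m/(m+1)$ this number is $v_m$, and our policy in Section~\ref{sec:exact} is an adaptation of theirs. Their analysis does not apply here for two reasons. Successes in the same trial are not independently assigned to the samples. Moreover, an empty online sequence is a win in their model and a loss in ours, which is the source of the dependence on $R$. Our proof of Theorem~\ref{thm:upper} extends the argument of Nuti and Vondr\'ak~\cite{NV23} for $m=1$, which uses Ramsey's theorem in the manner of Moran et al.~\cite{MSM85}.

Bruss and Louchard~\cite{BL09} and Paindaveine~\cite{P26} considered a different model, in which there are no samples and a common success probability is learned online. The latter paper finds the asymptotic minimax regret in that model.

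\section{Preliminaries}
\subsection{Model}
An instance consists of independent Bernoulli variables $X_1,\dots,X_n$ with unknown success probabilities $p_1,\dots,p_n$. A policy knows $n$ and receives $m\ge1$ independent sample sequences, each distributed as $(X_1,\dots,X_n)$. It then observes the \emph{actual} sequence $X_1,X_2,\dots$ and may stop at a success. It may be randomized. It wins if it stops at the last actual success, and it loses otherwise, including when there is none.

Write $r_i=p_i/(1-p_i)$. For $R\in(0,\infty]$, the winning probability of a policy for the \emph{$(m,R)$-last success problem} is its infimum over all instances with $\sum_ir_i\ge R$. The value $V(m,R)$ is the supremum of this quantity over all policies. Throughout, we put
\[
M=m+1,\qquad q=m/M,\qquad \mu=\sum_ip_i,\qquad \sigma=\sum_ip_i^2,\qquad T=\sum_ir_i .
\]
Thus $v_m=q^M$. We denote a Poisson variable with mean $x$ by $\Pi_x$.

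\subsection{Basic observations}
We need several bounds on the probability of exactly one success.

\begin{lemma}\label{lem:one}
Let $Y$ be a sum of independent Bernoulli variables with positive parameters $b_i$. Put $u=\sum_ib_i$, $x=\sum_ib_i/(1-b_i)$, and $s=\sum_ib_i^2$.
\begin{enumerate}[(i)]
\item If $x<\infty$, then $\Pr[Y=1]\ge\varphi(x)(1+s/2)$.
\item If $u\le1$, then $\Pr[Y=1]\ge\OPT(x)$.
\item If $u\le1$ and all $b_i\ge b$, where $0<b<1$, then $\Pr[Y=1]\ge u(1-b)^{u/b-1}$.
\item If $u\le11/10$, then $\Pr[Y=1]\ge\varphi(u)(1+s/8)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity, assume that all $b_i<1$. With $o_i=b_i/(1-b_i)$, we have $\Pr[Y=1]=x/\prod_i(1+o_i)$. Part (i) follows from $o_i-\log(1+o_i)\ge b_i^2/2$. For (ii), the function $z\mapsto zx/\prod_i(1+zo_i)$ is nondecreasing on $(0,1]$, because its logarithmic derivative is at least $(1-u)/z$. Apply (i) with $z=\min\{1,1/x\}$.

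The weighted AM--GM inequality gives $x\ge u\prod_i(1-b_i)^{-b_i/u}$, so
\begin{equation}\label{eq:amgm}
\log\Pr[Y=1]\ge\log u+\sum_i(1-b_i/u)\log(1-b_i).
\end{equation}
For $u\le1$, the function
\[
\kappa(z)=-\frac{(1-z/u)\log(1-z)}z=1+\sum_{k\ge1}\Bigl(\frac1{k+1}-\frac1{uk}\Bigr)z^k
\]
is decreasing. So the sum in \eqref{eq:amgm} is at least $-u\kappa(b)$, which proves (iii).

For (iv), if some $b_i>3/4$, then $\Pr[Y=1]\ge b_i(1-u+b_i)>0.48$, which suffices. Otherwise, the $i$th term of the sum in \eqref{eq:amgm} is at least
\[
(1-b_i)\log(1-b_i)+\tfrac1{11}b_i\log(1-b_i)\ge-b_i+\tfrac12b_i^2-\tfrac4{11}b_i^2\ge-b_i+\tfrac18b_i^2 .\qedhere
\]
\end{proof}

\subsection{Threshold policies}
Assign the interval $\bigl(\sum_{j>i}p_j,\sum_{j\ge i}p_j\bigr]$ to trial $i$. Give each success of this trial, sample or actual, an independent uniform \emph{position} in the interval. Later trials have smaller positions. A policy can compare positions without knowing the $p_i$, by breaking ties within a trial at random.

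For $u\in[0,\mu]$, let $N(u)$ be the number of sample successes in $[0,u]$, and put $N=N(\mu)$. Let $f(u)$ be the probability that exactly one actual success lies in $[0,u]$. The numbers of sample and actual successes in $[0,u]$ are sums of independent Bernoulli variables, with means $mu$ and $u$.

Let $U_k$ be the $k$th smallest position of a sample success, with $U_k=\mu$ if $N<k$. A \emph{threshold policy} chooses $k$ from the samples and stops at the first actual success with position at most $U=U_k$. Its winning probability is $W=\E[f(U)]$. Lemma~\ref{lem:one}(iv) shows that, for an absolute constant $C$,
\begin{equation}\label{eq:quad}
1/e-f(u)\le C\min\{1,(u-1)^2\}.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $K\ge1$. Let $\mathcal E$ be an event on which $N(U)\le m+K\sqrt m$ and $\max\{N(U)/m,U\}\ge1-K/\sqrt m$. Then $\xi=\sqrt m\min\{1,|U-1|\}\mathbf 1_{\mathcal E}$ satisfies $\Pr[\xi>z]\le2e^{-(z-K)^2/5}$ for $z\ge K$. Moreover, for $0<\delta<1$,
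\[
\E\bigl[(1/e-f(U))\mathbf 1_{\mathcal E}\bigr]\le C_{K,\delta}\Pr[\mathcal E]^{1-\delta}/m .
\]
\end{lemma}
\begin{proof}
We may assume $z<\sqrt m$. Put $u_\pm=1\pm z/\sqrt m$. On $\mathcal E$, the inequality $U>u_+$ implies $u_+<\mu$ and $N(u_+)\le m+K\sqrt m$. Likewise, $U<u_-$ implies $N(\min\{u_-,\mu\})\ge m-K\sqrt m$. In each case, a Bernoulli sum with variance at most $2m$ deviates from its mean by at least $(z-K)\sqrt m$. Bernstein's inequality gives the tail bound. Thus every moment of $\xi$ is bounded in terms of $K$, and the second claim follows from \eqref{eq:quad} and H\"older's inequality.
\end{proof}

\section{The optimal loss}\label{sec:exact}
The \emph{pooled policy} is the threshold policy with $k=m+1$. It does not depend on $R$. To state its guarantee, define
\[
y_m(R)=\frac1m\E\bigl[\Pi_{mR}\mid\Pi_{mR}\le M\bigr]=R\,\frac{\Pr[\Pi_{mR}\le m]}{\Pr[\Pi_{mR}\le M]} .
\]
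This function increases from $0$ to $y_m(\infty)=M/m$. Define $\alpha_m\in(0,1)$ and $\rho_m$ by $\varphi(\alpha_m)=v_m$ and $y_m(\rho_m)=\alpha_m$.

\begin{thm}\label{thm:pooled}
The winning probability of the pooled policy for the $(m,R)$-last success problem is at least $\min\{v_m,\OPT(y_m(R))\}$. This is at least $\OPT(R)-(1/e-v_m)$ for every $R$, and it equals $v_m$ for $R\ge\rho_m$. Moreover, $\rho_m\le1-1/(5(\sqrt m+1))$.
\end{thm}

\begin{thm}\label{thm:upper}
No policy has a winning probability greater than $v_m$ for the $(m,\infty)$-last success problem.
\end{thm}

Since $V(m,R)\le V(m,\infty)$, these theorems give $V(m,R)=v_m$ for $R\ge\rho_m$ and $\max_R\Delta(m,R)=1/e-v_m$. The range of $R$ is close to best possible: Proposition~\ref{prop:strict} will show that $V(m,R)<v_m$ for $R\le\alpha_m$, and $1-\alpha_m\sim1/\sqrt m$. For example, $V(2,R)=8/27$ holds for $R\ge0.52$ and fails for $R\le0.47$.

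\subsection{Analysis of the pooled policy}
The winning probability is continuous in $p_1,\dots,p_n$, so we assume that all $p_i<1$. Let $J$ be the total number of successes in the $M$ sequences. We treat the events $J>M$ and $J\le M$ separately.

For the first event we use a theorem of Hoeffding~\cite[Theorem 4]{H56}. It states that if $Y$ is a sum of $l$ independent Bernoulli variables, $Y^*$ is binomial with $l$ trials and the same mean, and $c\ge\E[Y]$ is an integer, then $\Pr[Y\le c]\ge\Pr[Y^*\le c]$.

\begin{lemma}\label{lem:many}
Conditioned on $J>M$, the pooled policy wins with probability at least $v_m$.
\end{lemma}
\begin{proof}
Condition on the positions of all $J$ successes, but not on the sequences to which they belong. Number them in increasing order of position. By symmetry, each success is actual with probability $1/M$. These events are mutually exclusive within a trial and independent across trials.

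The policy wins if exactly one of the successes $1,\dots,M$ is actual and success $M+1$ is a sample. Suppose that the trial of success $M+1$ contains $h$ of the first $M$ successes, so $0\le h\le m$. Let $Y$ count the actual successes among the other $M-h$. It is a Bernoulli sum with mean $1-h/M$, whose parameters are positive multiples of $1/M$. The winning event above has probability
\[
w=\frac hM\Pr[Y=0]+\frac{m-h}M\Pr[Y=1].
\]

If $2h>m$, then $\E[Y]\le1/2$, so $\Pr[Y=0]\ge\Pr[Y=1]$. Write
\[
w=q\Bigl(\frac hM\Pr[Y=0]+\frac{M-h}M\Pr[Y=1]\Bigr)+\frac h{M^2}\bigl(\Pr[Y=0]-\Pr[Y=1]\bigr).
\]
The first bracket is the probability of exactly one actual success among the first $M$. It is at least $q^m$ by Lemma~\ref{lem:one}(iii) with $u=1$ and $b=1/M$. Hence $w\ge q^M$.

If $2h\le m$, write $w=\frac hM\Pr[Y\le1]+\frac{m-2h}M\Pr[Y=1]$. By Hoeffding's theorem and Lemma~\ref{lem:one}(iii), neither probability increases when $Y$ is replaced by a binomial variable with parameters $M-h$ and $1/M$. Therefore
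\[
w\ge q^{M-h}\Bigl(1-\frac hM+\frac{h(h-1)}{mM}\Bigr)\ge q^{M-h}\Bigl(1-\frac1M\Bigr)^h=q^M.\qedhere
\]
\end{proof}

For the second event, we show that conditioning on few successes is no worse than dividing all odds by a suitable common factor.

\begin{lemma}\label{lem:few}
Conditioned on $J\le M$, the pooled policy wins with probability at least $\OPT(y_m(T))$.
\end{lemma}
\begin{proof}
Write $A(z)=\prod_i(1+r_iz)=\sum_xe_xz^x$ and $A(z)^m=\sum_ja_jz^j$, and put $F(l)=\sum_{j\le l}a_j$. The probability of $x$ actual successes and $j$ sample successes is proportional to $e_xa_j$. If $J\le M$ and exactly one success is actual, then $N\le m$ and the policy wins. So the conditional winning probability is at least
\[
w=\frac{T\,F(m)}{\sum_xe_xF(M-x)} .
\]
The coefficients of $A(z)^m$ are log-concave because its roots are real, and hence so are their partial sums $F(l)$. Thus
\[
\tau_-:=\frac{F(m+1)}{F(m)}\le\tau_+:=\frac{F(m)}{F(m-1)},
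\]
and every $\tau\in[\tau_-,\tau_+]$ satisfies $F(M-x)\le\tau^{1-x}F(m)$ for all $x\ge0$. It follows that
\begin{equation}\label{eq:tilt}
w\ge\frac{T/\tau}{A(1/\tau)}=\Pr[Y_\tau=1],
\end{equation}
where $Y_\tau$ is a sum of independent Bernoulli variables with odds $r_i/\tau$.

We claim that $\E[Y_{\tau_+}]\le1$. Let $F_i$ denote the partial sums of the coefficients of $A(z)^m/(1+r_iz)$. Then $F(l)=F_i(l)+r_iF_i(l-1)$, and log-concavity of $F_i$ gives $F_i(m)/F_i(m-1)\le\tau_+$. Given $N\le m$, each sample of trial $i$ is therefore a success with probability
\[
\frac{r_iF_i(m-1)}{F_i(m)+r_iF_i(m-1)}\ge\frac{r_i}{\tau_++r_i}.
\]
Summing over all samples gives $m\ge\E[N\mid N\le m]\ge m\E[Y_{\tau_+}]$, as claimed.

If $\E[Y_{\tau_-}]\ge1$, choose $\tau\in[\tau_-,\tau_+]$ with $\E[Y_\tau]=1$. The odds of $Y_\tau$ sum to at least $1$, so \eqref{eq:tilt} and Lemma~\ref{lem:one}(ii) give $w\ge1/e$. Otherwise, the same argument with $\tau=\tau_-$ gives $w\ge\OPT(T/\tau_-)$. Comparing coefficients in $(A^m)'=A^m\sum_imr_i/(1+r_iz)$ shows that $(j+1)a_{j+1}\le mTa_j$. Hence $a_M/F(m)\le\Pr[\Pi_{mT}=M]/\Pr[\Pi_{mT}\le m]$, which says that $T/\tau_-\ge y_m(T)$.
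\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pooled}]
The bound $\min\{v_m,\OPT(y_m(R))\}$ follows from Lemmas~\ref{lem:many} and~\ref{lem:few}. It equals $v_m$ for $R\ge\rho_m$ by the definition of $\rho_m$.

Let $w\in(0,1)$ solve $mw^2+w=1$. We claim that
\begin{equation}\label{eq:alpha}
\alpha_m\le1-w<\frac{\sqrt m}{\sqrt m+1}.
\end{equation}
The second inequality holds since $(1-w)/w=mw<\sqrt m$. The first says $\varphi(1-w)\ge v_m$. For $m=1,2$ this reads $0.260\ldots\ge1/4$ and $0.303\ldots\ge8/27$. For $m\ge3$ we have $w\ge3/(2m+1)$, and it follows from
\[
-w-\log(1-w)\le\frac{w^2}2+\frac{w^3}{3(1-w)}=\frac{3-w}{6m}\le\frac1{2m+1}\le M\log\Bigl(1+\frac1m\Bigr)-1 .
\]

For $R\le1$, we have $\Pr[\Pi_{mR}\le m]\ge\Pr[\Pi_m\le m]\ge1/2$ and $\Pr[\Pi_{mR}=M]\le(2\pi M)^{-1/2}$. So $y_m(R)\ge R/(1+0.8/\sqrt m)$. Taking $R=(\sqrt m+0.8)/(\sqrt m+1)$ and using \eqref{eq:alpha} proves the bound on $\rho_m$.

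It remains to show that $d(R)=\varphi(R)-\varphi(y_m(R))$ is at most $1/e-v_m$ on $(0,\rho_m]$. This holds at $\rho_m$, so it suffices to prove $d'\ge0$. Write $y=y_m(R)$ and note that $y\le R\le1$. Differentiating the definition of $y_m$ gives $Ry'=y-(R-y)(M-my)$. With $\chi(x)=x(1-x)e^{-x}$, we obtain
\[
Rd'(R)=\chi(R)-\chi(y)+(R-y)e^{-y}(1-y)(M-my).
\]
On $[y,R]$ we have $\chi'(x)=(1-3x+x^2)e^{-x}\ge-e^{-y}$. Also, $1-y\ge w$ by \eqref{eq:alpha}, so $(1-y)(M-my)\ge w(1+mw)=1$. Hence $d'\ge0$.
\end{proof}

\subsection{A matching upper bound}
We first analyze a game on words, and then embed it into our problem.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\lambda$ be exponentially distributed with mean $\Lambda$. Generate a word $\omega$ of length $\Pi_{M\lambda}$ whose letters are independently $\mathsf A$ with probability $1/M$ and $\mathsf S$ otherwise. Its length is geometric with ratio $z=M\Lambda/(1+M\Lambda)$. Hence, given the number of letters $\mathsf S$, the runs of $\mathsf A$ before, between, and after them have independent lengths, equal to $j\ge0$ with probability $(1-\gamma)\gamma^j$. Here $\gamma=z/M$.

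A player is told the number of letters $\mathsf S$, reads $\omega$, and wins by stopping at the last $\mathsf A$. Let $c_k$ be the optimal winning probability when $k$ letters $\mathsf S$ are unread, and let $c_{-1}=0$. Then
\[
c_k=\gamma\max\{(1-\gamma)^{k+1},c_k\}+(1-\gamma)c_{k-1}.
\]
As long as $c_k<(1-\gamma)^{k+1}$, induction gives $c_k=(k+1)\gamma(1-\gamma)^{k+1}$. Once this inequality fails, we have $c_k=c_{k-1}$, and it fails for all larger $k$. So the player wins with probability at most $c(\gamma)=\max_ll\gamma(1-\gamma)^l$, which tends to $v_m$ as $\Lambda\to\infty$.

Now fix a policy, $\epsilon>0$, and integers $h\ge\ell\ge1$. Consider instances with $n$ trials and $p_1=1$. Take a word $\omega$ and a set $D\subseteq\{2,\dots,n\}$ with $|D|=|\omega|\le\ell$. They describe the outcome in which each trial of $D$ has one success, and the other trials after the first have none. The success is actual if the corresponding letter is $\mathsf A$, and it belongs to a uniformly random sample sequence if the letter is $\mathsf S$. Let $\pi_\omega(D)$ be the probability that the policy stops at the last $\mathsf A$, and set it to zero if there is none.

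Color $D$ by the vector $(\lfloor\pi_\omega(D)/\epsilon\rfloor)_\omega$. For large $n$, Ramsey's theorem gives a set $H$ of size $h$ such that the color of $D\subseteq H$ depends only on $|D|$. Put $\pi_\omega=\epsilon\lfloor\pi_\omega(D)/\epsilon\rfloor$ for such $D$, and put $\pi_\omega=0$ if $|\omega|>\ell$.

Given an occurrence of $\mathsf A$ in $\omega$, let $\omega'$ be obtained by deleting all later letters $\mathsf A$. The policy cannot see those letters, so it stops at this occurrence with probability at least $\pi_{\omega'}$. Thus the numbers $\pi_{\omega'}$ sum to at most $1$ over the occurrences of $\mathsf A$ in $\omega$. This also holds for $|\omega|>\ell$, by considering the longest $\omega'$ of length at most $\ell$. The player in the word game knows $\omega'$ upon reading the occurrence, and can therefore stop there with unconditional probability $\pi_{\omega'}$. Consequently $\E[\pi_\omega]\le c(\gamma)$.

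Finally, set $p_i=\min\{1,\lambda/h\}$ for $i\in H$, and $p_i=0$ for all other $i\ge2$. As $h\to\infty$, the probability of two successes in one trial of $H$ vanishes, and the law of the word of successes converges to that of $\omega$. The probability of no actual success in $H$ tends to $1/(1+\Lambda)$. So the winning probability, averaged over $\lambda$, is at most
\[
c(\gamma)+\epsilon+z^{\ell+1}+\frac1{1+\Lambda}+o(1).
\]
Let $h$, $\ell$, $1/\epsilon$, and $\Lambda$ tend to infinity in this order.
\end{proof}

\section{The phase transition}
We now consider $R<\rho_m$, where the policies will use the value of $R$. All impossibility results in this section come from the decision at the first actual success of a homogeneous instance. Put $G(x)=e^x\OPT(x)-1$. Thus $G(x)=x-1$ for $x\le1$, and $G(x)=e^{x-1}-1$ for $x\ge1$.

\begin{lemma}\label{lem:first}
For every $m$ and finite $R$, there are measurable functions $\beta_0,\beta_1,\dots\colon[0,1]\to[0,1]$ such that, for every $\lambda\ge R$,
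\[
V(m,R)\le\varphi(\lambda)\Bigl(1+\int_0^1G(\lambda(1-y))\,\E_\lambda[\beta_N(y)]\,dy\Bigr),
\]
where $N$ is Poisson with mean $m\lambda$ under $\E_\lambda$.
\end{lemma}
\begin{proof}
For each $n$, take a policy that guarantees $V(m,R)-1/n$, and run it on $n$ trials with odds $\lambda/n$. For $y\in((i-1)/n,i/n]$, let $\beta^n_j(y)$ be the probability that it rejects trial $i$, given that $N=j$ and that $i$ is the first actual success. This does not depend on $\lambda$, because the samples are uniformly distributed given $N$.

The first success occurs at $i$ with probability $(\lambda e^{-\lambda y}+O(1/n))/n$. Accepting it wins with probability $e^{-\lambda(1-y)}+O(1/n)$. After a rejection, even the optimal policy for known distributions~\cite{B00} wins with probability only
\[
\max_{l\le n-i}\frac{l\lambda}n\Bigl(1+\frac\lambda n\Bigr)^{-l}=\OPT(\lambda(1-y))+O(1/n).
\]
Summing over $i$ gives the claimed inequality for $\beta^n$, up to an error that vanishes as $n\to\infty$. Pass to a subsequence along which every $\beta_j^n$ converges weakly in $L^2[0,1]$.
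\end{proof}

\begin{prop}\label{prop:strict}
We have $V(m,R)<\OPT(R)$ for all $m$ and $R$. In particular, $V(m,R)<\min\{\OPT(R),v_m\}$ for $R\le\alpha_m$.
\end{prop}
\begin{proof}
For $R\ge1$, use Theorem~\ref{thm:upper}. If $R<1$ and $V(m,R)\ge\varphi(R)$, then Lemma~\ref{lem:first} with $\lambda=R$ forces every $\beta_j$ to vanish almost everywhere. Then $V(m,R)\le\varphi(\lambda)$ for all $\lambda\ge R$, a contradiction.
\end{proof}

\subsection{The critical window}
Let $Z$ be a standard normal variable. For $t\ge0$, define
\[
\risk(a,\theta)=\E\bigl[(a(\theta+Z)-\theta)^2\bigr],\qquad
\Psi(t)=\inf_{a\colon\mathbb R\to[0,\infty)}\ \sup_{\theta\ge-t}\ \risk(a,\theta),
\]
where $a$ is measurable. Clearly $\Psi(t)\ge t^2$. Also $\Psi(t)\ge1$, since the minimax risk for a normal mean on a half-line is $1$~\cite{K61}. The estimator $x^+=\max\{x,0\}$ has risk at most $1$ for $\theta\ge0$, and risk $\E[\max\{Z,-\theta\}^2]$ for $\theta<0$. Hence $\Psi$ is finite, and $\Psi(t)=1$ for $t\le0.8$.

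\begin{thm}\label{thm:window}
If $m\to\infty$ and $\sqrt m(1-R)\to t\in[0,\infty)$, then $2em\,(1/e-V(m,R))\to\Psi(t)$.
\end{thm}

In the proof, $\theta$ corresponds to $\sqrt m(\mu-1)$, and $a$ to the scaled length of the prefix that the policy skips. We first show that it suffices to consider well-behaved estimators.

\begin{lemma}\label{lem:regular}
For every $B>\Psi(t)$, there are $K$ and a continuous $a\ge0$ such that $a(x)=x^+$ for $|x|\ge K$ and $\risk(a,\theta)\le B$ for all $\theta\ge-t$.
\end{lemma}
\begin{proof}
Take $a_0\ge0$ with risk at most $B_0$ on $[-t,\infty)$, where $1\le B_0<B$. Let $k\ge\max\{1,t\}$. Let $\eta$ equal $1$ on $[-k,k]$, vanish outside $[-2k,2k]$, and be linear in between. Put $a_1=\eta a_0+(1-\eta)x^+$. For $X=\theta+Z$, convexity and $|\eta(X)-\eta(\theta)|\le|Z|/k$ give
\begin{align*}
\risk(a_1,\theta)\le{}&\eta(\theta)\risk(a_0,\theta)+(1-\eta(\theta))\risk(x^+,\theta)\\
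&+\tfrac1k\mathbf 1_{\{\theta>k\}}\E\bigl[|Z|(a_0(X)-\theta)^2\bigr]+\tfrac1k\E\bigl[|Z|(X^+-\theta)^2\bigr].
\end{align*}
The first line is at most $B_0$. The normal density $g$ satisfies $|z|g(z)\le g(z-1)+g(z+1)$. So the first expectation is at most $2(\sqrt{B_0}+1)^2$ for $\theta>k$, by the risk bounds at $\theta\pm1$. The second is bounded because $|X^+-\theta|\le\max\{|Z|,t\}$. Thus the supremum of the risk of $a_1$ is below $B$ for large $k$.

Finally, approximate $a_1$ in $L^2(dx)$ by a continuous nonnegative function that equals $x^+$ outside $[-3k,3k]$. This changes $\sqrt{\risk}$ by at most the $L^2$ distance, uniformly in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
\emph{The policy.} Take $B$, $a$, and $K$ as in Lemma~\ref{lem:regular}. Put $\hat\theta=(N-m)/\sqrt m$, and use the threshold policy with $k=N+1-\lfloor\sqrt m\,a(\hat\theta)\rfloor$. If $\hat\theta\le-K$, then $U=\mu$. If $\hat\theta\ge K$, then $k=M$. Whenever $\hat\theta>-K$, we have $N(U)=m+O(\sqrt m)$.

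Choose any instance with $T\ge R$ for each $m$. We show that $2em(1/e-W)\le B+o(1)$. Passing to a subsequence, assume that $\sqrt m(\mu-1)\to\theta\in[-\infty,\infty]$ and that $m\sigma$ is bounded or tends to infinity.

Suppose that $\theta=-\infty$. Then $\Pr[\hat\theta>-K]\to0$ by Chebyshev's inequality, and $f(\mu)\ge\OPT(R)$ by Lemma~\ref{lem:one}(ii). Lemma~\ref{lem:conc} on the event $\hat\theta>-K$ gives $W\ge\OPT(R)-o(1/m)$. Hence $2em(1/e-W)\le t^2+o(1)\le B+o(1)$.

If $\theta>-\infty$, Lemma~\ref{lem:conc} applies to the sure event, with a larger constant. So $\xi=\sqrt m\min\{1,|U-1|\}$ has uniformly sub-Gaussian tails. Lemma~\ref{lem:one}(iv), \eqref{eq:quad}, and $\varphi''(1)=-1/e$ give
\begin{equation}\label{eq:second}
2em(1/e-W)\le\E[\xi^2]+o(1).
\end{equation}
We distinguish three cases.

(a) \emph{$\theta=\infty$.} Then $U=U_M$ with probability tending to $1$. For fixed $z>0$,
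\[
\Pr[\xi>z]\le\Pr[N(1+z/\sqrt m)\le m]+\Pr[N(1-z/\sqrt m)>m]+o(1).
\]
The two counts have means $m\pm z\sqrt m$ and variances at most $(1+o(1))m$. The right-hand side is therefore at most $\Pr[|Z|>z]+o(1)$. Indeed, use the central limit theorem along subsequences where the variance is of order $m$, and Chebyshev's inequality where it is $o(m)$. Integrating over $z$ gives $\E[\xi^2]\le1+o(1)\le B+o(1)$.

(b) \emph{$\theta$ is finite and $m\sigma\to\infty$.} Then $\mu-U=O(1/\sqrt m)$ in probability. The Bernoulli parameters that define $f(U)$ arise from $(p_i)$ by reductions that sum to $\mu-U$. Their Euclidean norm is thus at least $\sqrt\sigma-(\mu-U)$, which exceeds $\sqrt\sigma/2$ with probability tending to $1$. Keeping the additional factor in Lemma~\ref{lem:one}(iv), we get $W\ge1/e-O(1/m)+\Omega(\sigma)\ge1/e$.

(c) \emph{$\theta$ is finite and $m\sigma$ is bounded.} Then $T-\mu=\sum_ip_ir_i=O(1/m)$, so $\theta\ge-t$. The variance of $N$ is $m(\mu-\sigma)\sim m$, so $\hat\theta$ converges in distribution to $\theta+Z$. By Chebyshev's inequality and monotonicity in $x$, the quantity $(N-N(\mu-x/\sqrt m))/\sqrt m$ converges in probability to $x$, uniformly for bounded $x\ge0$. Hence $\sqrt m(\mu-U)-a(\hat\theta)\to0$ in probability. It follows that $\E[\xi^2]\to\risk(a,\theta)\le B$, and \eqref{eq:second} applies.

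\emph{Optimality.} Suppose that $2em(1/e-V(m,R))\to B<\infty$ along a subsequence. We show that $\Psi(t)\le B$. Fix an integer $K\ge2$ and $\theta\in(-t,K)$. Apply Lemma~\ref{lem:first} with $\lambda=1+\theta/\sqrt m$, and substitute $y=x/\sqrt m$. For large $m$, the value $G(\lambda(1-y))$ is $(\theta-x)/\sqrt m+O(1/m)$ if $x\le K$, and nonpositive otherwise. Thus
\[
B+o(1)\ge\theta^2-2\int_0^K(\theta-x)\,\E_\lambda[\beta_N(x/\sqrt m)]\,dx\ge\E_\lambda[(A_N-\theta)^2],
\]
where $A_j=\int_0^K\beta_j(x/\sqrt m)\,dx$. The last step uses $\int_0^Kx\beta_j(x/\sqrt m)\,dx\ge A_j^2/2$, which holds because $0\le\beta_j\le1$.

Put $a_{m,K}(x)=A_{\lfloor m+\sqrt mx\rfloor}\in[0,K]$, with $A_j=0$ for $j<0$. By the local limit theorem for the Poisson distribution, $\risk(a_{m,K},\theta)\le B+o(1)$. Take a weak limit point in $L^2(g(x-1)\,dx)$, first as $m\to\infty$ and then as $K\to\infty$. Both limit points exist because the risk at $\theta=1$ is bounded. The risk is convex in $a$, so Mazur's lemma and Fatou's lemma show that upper bounds on it pass to weak limits. We obtain $a\ge0$ with $\risk(a,\theta)\le B$ for all $\theta>-t$. Fatou's lemma extends this to $\theta=-t$.
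\end{proof}

\subsection{Below the window}
For $R\in(0,1)$, let $\bar R>1$ solve $\varphi(\bar R)=\varphi(R)$. Write $D(a,b)=a\log(a/b)-a+b$ for the relative entropy of Poisson distributions. Since $\log(\bar R/R)=\bar R-R$, we have
\[
I(R):=(\bar R-R)(\bar R-1)=D(\bar R,R).
\]

\begin{thm}\label{thm:sub}
If $R<1$ and $m(1-R)^2\to\infty$, then $\Delta(m,R)=m^{-1}\exp(-(1+o(1))\,mI(R))$.
\end{thm}

The exponent has a simple meaning. On homogeneous instances with many trials, accepting the first success meets the target $\varphi(R)$ precisely when the sum of the odds lies in $[R,\bar R]$. The policy must deviate beyond $\bar R$, and it pays when an instance at $R$ looks like one at $\bar R$. We must also handle instances with large individual probabilities.

Accordingly, our policy has parameters $L>1$ and $\gamma\in(0,1/2)$. Let $S_i$ be the number of sample successes in trial $i$, and define the event
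\[
\cA=\{N\ge mL\}\cup\{N\ge21m/20\text{ and }\max_iS_i\ge\gamma m\}.
\]
The \emph{testing policy} follows the pooled policy on $\cA$, and accepts the first success otherwise. Since $N\ge M$ on $\cA$, Lemma~\ref{lem:conc} gives
\begin{equation}\label{eq:test}
W\ge(1-\Pr[\cA])f(\mu)+\frac{\Pr[\cA]}e-\frac{C_\delta}m\Pr[\cA]^{1-\delta}.
\end{equation}
We use two further facts. If $\mu>11/10$ and $\max_ip_i>2\gamma$, then Chebyshev's inequality gives
\begin{equation}\label{eq:heavy}
\Pr[\cA]\ge1-O\bigl(1/(\gamma m)\bigr).
\end{equation}
If $\max_ip_i\le2\gamma$, then
\begin{equation}\label{eq:light}
f(\mu)\ge\mu\prod_i(1-p_i)\ge\mu e^{-\mu/(1-2\gamma)}.
\end{equation}
Below, we write $v=\varphi(R)$ and $\Delta=\Delta(m,R)$. We fix $\delta\in(0,1/2)$, and let $\delta\to0$ at the end of each proof.

\begin{lemma}\label{lem:bounded}
Theorem~\ref{thm:sub} holds if $R$ is bounded away from $0$.
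\end{lemma}
\begin{proof}
Put $s=1-R$. The positive constants $c,C$ depend only on the lower bound on $R$, and a subscript $\delta$ allows dependence on $\delta$. We have $s<\bar R-1\le Cs$. Both $I=I(R)$ and $1/e-v$ are of order $s^2$, and $1/m=o(s^2)$.

\emph{Lower bound on $\Delta$.} Put $\lambda=\bar R+\delta s$ and $y_0=1-1/\lambda$, so that $y_0$ is of order $s$. Let $b_j$ be the average of $\beta_j$ over $[0,y_0]$. Applying Lemma~\ref{lem:first} at $R$ and at $\lambda$ gives
\[
\Delta\ge cs^2\,\E_R[b_N],\qquad v-\Delta\le\varphi(\lambda)+Cs^2\,\E_\lambda[b_N].
\]
Since $v-\varphi(\lambda)\ge c\delta s^2$, either $\Delta\ge c_\delta s^2$ or $\E_\lambda[b_N]\ge c_\delta$. In the latter case, Chebyshev's inequality shows that at least half of this lower bound is contributed by values $j\le m\lambda+C_\delta\sqrt m$ of $N$. For these values,
\[
\frac{\Pr[\Pi_{mR}=j]}{\Pr[\Pi_{m\lambda}=j]}=e^{m(\lambda-R)}(R/\lambda)^j\ge\exp\bigl(-mD(\lambda,R)-C_\delta s\sqrt m\bigr).
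\]
As $D(\lambda,R)\le I+C\delta s^2$, both cases give $\Delta\ge m^{-1}\exp(-(1+C\delta+o(1))mI)$.

\emph{Upper bound on $\Delta$.} Use the testing policy with $L=\bar R-\delta s$ and a sufficiently small $\gamma=c_\delta$. Fix an instance with $T\ge R$. By \eqref{eq:test}, we have $W\ge v$ for large $m$ if
\begin{equation}\label{eq:suff}
f(\mu)\ge v+c_\delta s^2\qquad\text{or}\qquad(1-\Pr[\cA])(1/e-f(\mu))\le C_\delta/m .
\end{equation}
We consider three ranges of $\mu$.

(a) \emph{$\mu\ge\bar R-\delta s/2$.} Chebyshev's inequality gives
\[
1-\Pr[\cA]\le\frac\mu{m(\mu-L)^2}\le\frac{C_\delta\,\mu}{m(\mu-1)^2}.
\]
Together with \eqref{eq:quad}, this implies the second condition in \eqref{eq:suff}.

(b) \emph{$R+\delta s<\mu<\bar R-\delta s/2$.} Here $\varphi(\mu)\ge v+c\delta s^2$. If $\mu\le11/10$, the first condition holds by Lemma~\ref{lem:one}(iv). Otherwise $s\ge c$. Then either \eqref{eq:light} gives the first condition, because $\gamma$ is small, or \eqref{eq:heavy} gives the second.

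(c) \emph{$\mu\le R+\delta s$.} Here $\mu<1$, so $f(\mu)\ge v$ by Lemma~\ref{lem:one}(ii). Thus $v-W\le C_\delta\Pr[\cA]^{1-\delta}/m$. The Chernoff bound gives
\[
\Pr[N\ge mL]\le e^{-mD(L,R+\delta s)}\le e^{-(1-C\delta)mI}.
\]
If $L\le21/20$, this bounds $\Pr[\cA]$. Otherwise $s\ge c$, and we choose a small constant $\gamma'=c_\delta$. If $\max_ip_i\le\gamma'$, then for large $m$,
\[
\Pr[\max_iS_i\ge\gamma m]\le\sum_i2^mp_i^{\gamma m}\le2^m(\gamma')^{\gamma m-1}\le e^{-mI}.
\]
If $\max_ip_i>\gamma'$, then Lemma~\ref{lem:one}(i) and (ii) give $f(\mu)\ge\min\{1/e,\,v(1+\gamma'^2/2)\}$, so \eqref{eq:suff} holds.

In all cases, $v-W\le m^{-1}\exp(-(1-C\delta-o(1))mI)$, uniformly over instances.
\end{proof}

\begin{lemma}\label{lem:small}
Theorem~\ref{thm:sub} holds if $R\to0$.
\end{lemma}
\begin{proof}
Now $\bar R\to\infty$, $\log(1/R)\sim\bar R$, and $I(R)\sim\bar R^2$. So we must show that $\log(1/\Delta)\sim m\bar R^2$.

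\emph{Lower bound on $\Delta$.} Put $\lambda=\bar R+1$ and $b_j=\int_0^1\beta_j(y)\,dy$. Lemma~\ref{lem:first} gives $\Delta\ge v(1-R)\E_R[b_N]$ and $v-\Delta\le v/2+\lambda\E_\lambda[b_N]$. Hence $\Delta\ge v/4$ or $\E_\lambda[b_N]\ge e^{-\bar R}/8$. We have $\Pr[\Pi_{m\lambda}>(1+\delta)m\lambda]\le e^{-\delta^2m\lambda/3}\le e^{-\bar R}/16$. In the second case, the same change of measure as before therefore gives
\[
\E_R[b_N]\ge\tfrac1{16}e^{-\bar R}(R/\lambda)^{(1+\delta)m\lambda}.
\]
Thus $\log(1/\Delta)\le(1+\delta+o(1))m\bar R^2$ in both cases.

\emph{Upper bound on $\Delta$.} Use the testing policy with $L=(1-\delta)\bar R$ and $\gamma=\delta/8$. Suppose first that $\mu>R^{1-\delta}$. If $\Pr[\cA]>1/2$, then \eqref{eq:test} gives $W\ge1/(2e)-o(1)\ge v$. Otherwise $\mu\le(1-\delta/2)\bar R$ by Chebyshev's inequality, and \eqref{eq:heavy} shows that $\mu\le11/10$ or $\max_ip_i\le2\gamma$. By Lemma~\ref{lem:one}(iv) or \eqref{eq:light},
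\[
f(\mu)\ge\min\{R^{1-\delta}/4,\ e^{-(1-\delta/4)\bar R}\}\ge2v,
\]
so $W\ge f(\mu)/2\ge v$.

Now suppose that $\mu\le R^{1-\delta}$. Then $R\le T\le1$, so $f(\mu)\ge v(1+\sigma/2)$ by Lemma~\ref{lem:one}(i). The second part of $\cA$ requires two sample successes in one trial and $m-1$ further sample successes. Its probability is at most $m^2\sigma(m\mu)^{m-1}/(m-1)!\le\sigma/4$. Therefore
\[
W\ge v(1+\sigma/2)(1-\sigma/4)-\Pr[N\ge mL]\ge v-(e\mu/L)^{mL}.
\]
This gives $\log(1/\Delta)\ge((1-\delta)^2-o(1))m\bar R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Every subsequence has a further subsequence to which Lemma~\ref{lem:bounded} or Lemma~\ref{lem:small} applies.
\end{proof}

Since $V(m,R)$ is nondecreasing in $m$, inverting Theorems~\ref{thm:pooled}, \ref{thm:upper}, and~\ref{thm:sub} gives the sample complexity.

\begin{cor}\label{cor:samples}
Fix $R\in(0,\infty]$, and let $m^*(\epsilon)$ be the least $m$ with $V(m,R)\ge\OPT(R)-\epsilon$. As $\epsilon\to0$,
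\[
m^*(\epsilon)\sim\frac1{2e\epsilon}\quad\text{if }R\ge1,\qquad
m^*(\epsilon)\sim\frac{\log(1/\epsilon)}{(\bar R-R)(\bar R-1)}\quad\text{if }R<1 .
\]
\end{cor}

\end{document}
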